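\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\JJ}{\mathscr{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The number of centers of polynomial vector fields]
{The number of centers of planar polynomial vector fields of degree at most eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34C05; Secondary 32S65, 14P25.}
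\keywords{center, index, residue, signature, foliation, unfolding.}

\begin{abstract}
Cima, Gasull and Ma\~nosas showed that the maximal number of centers of a planar polynomial vector field
of degree $n\geq 2$ lies between $\lfloor (n^2+1)/2\rfloor$ and $n(n+1)/2-1$. The two bounds differ
from $n=4$ on. We prove that the lower bound is the exact value for $n\leq 11$, and we lower the upper
bound to $n(n+1)/2-5$ for $n\geq 12$. Degenerate centers are counted, and the bounds hold for all real
foliations of the projective plane. In every degree we obtain the bound $(n^2+1)/2$ if the centers lie on at
most one curve of degree $n-2$. The proof combines the signature of the residue pairing with unfoldings of the foliation.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Classical results}
An isolated zero of a real planar vector field is called a center if it has a punctured neighbourhood
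filled with closed orbits. Let $C_n$ be the maximal number of centers of a polynomial vector
field of degree $n$ on $\RR^2$. A center has index $1$, so that Khovanskii's estimate
for the total index \cite{kh} bounds $C_n$ by $n(n+1)/2$. More precisely one has

\begin{thm}[Cima, Gasull, Ma\~nosas \cite{cgm1,cgm2}]
\label{cgm}
For $n\geq 2$
\[
\left\lfloor\frac{n^2+1}{2}\right\rfloor\leq C_n\leq\frac{n(n+1)}{2}-1.
\]
The left hand side is the maximum for Hamiltonian vector fields.
\end{thm}

This gives $C_2=2$, $C_3=5$ and $C_4\in\{8,9\}$. The determination of $C_n$ for $n\geq 4$ is
Problem 10 in Gasull's list \cite{ga}.

\subsection{Foliations of the projective plane}
A foliation $\FF$ of degree $n$ on $\PP^2$ is given by a form
$\omega\in V:=H^0(\PP^2,\Omega^1(n+2))$ with finitely many zeros. It is real if $\omega$ is real,
and its centers are those of its real local generating vector fields.
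A polynomial vector field of degree $n$, divided by the greatest common divisor of its components,
defines a real foliation of degree at most $n$. No center is lost in this process.

\begin{thm}
\label{main1}
A real foliation of degree $n$ on $\PP^2$ has at most
\[
\max\left\{\frac{n^2+1}{2},\ \frac{n(n+1)}{2}-5\right\}
\]
centers. In particular $C_n=\lfloor (n^2+1)/2\rfloor$ for $n\leq 11$.
\end{thm}

We deduce this from a statement that holds in all degrees. Let $I_k$ be the space of forms
of degree $k$ in three variables that vanish at all centers of $\FF$.

\begin{thm}
\label{main2}
A real foliation of degree $n$ on $\PP^2$ with $\dim I_{n-2}\leq 1$ has at most $(n^2+1)/2$ centers.
\end{thm}

No genericity is assumed, and the singularities may be arbitrarily degenerate. We do not solve the problem in full:
the value of $C_n$ for $n\geq 12$ is left open.

The plan is as follows. In Section 3 we show that a foliation with too many centers, and every real foliation near it,
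carries a partial connection of a special kind. In Section 4 we show that such a connection cannot exist
if the foliation is defined by a closed form or is a suitable pull-back. In Section 5 we use the centers
to unfold the foliation, and find that one of these two cases must occur.

\section{Residues of partial connections}
Let $S$ be a smooth projective rational surface and $\GG$ a foliation on $S$ with finite singular scheme $Z$,
cotangent bundle $K_\GG$ and conormal bundle $N^*_\GG$. We have the Koszul sequence
\begin{equation}
\label{koszul}
0\to N_\GG^*\to\Omega^1_S\to K_\GG\otimes\II_Z\to 0 .
\end{equation}
Set $A:=H^0(K_\GG|_Z)=\bigoplus_pA_p$. A local generator $X=P\partial_x+Q\partial_y$ of $\GG$
identifies $A_p$ with $\OO_{S,p}/(P,Q)$. The dimension of $A_p$ is denoted by $\mu_p$. The pairing
\[
\langle a,a'\rangle:=\sum_{p\in Z}\res_p\begin{bmatrix}aa'\,dx\wedge dy\\ P\ \ Q\end{bmatrix}
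\]
does not depend on generators or coordinates. By local duality \cite[Ch.~5]{gh} it is non-degenerate.
The socle of $A_p$ is a line, and $a$ is orthogonal to it if and only if $a(p)=0$.

\begin{defn}
A \emph{connection} along $\GG$ is a pair $(D,\beta)$, where $D$ is a divisor with complex coefficients and $\beta$ is a
rational section of $K_\GG$, such that
\[
a:=\beta(X)-X(f)/f
\]
is regular for each local generator $X$ and each local equation $f=\prod f_j^{c_j}$ of $D$. Here
$X(f)/f$ means $\sum c_jX(f_j)/f_j$. The functions $a$ define an element of $A$, the \emph{value} of the connection.
\end{defn}

A section of $K_\GG$ is a connection with $D=0$. If all components of $D$ are invariant, then $(D,0)$ is a connection.
If $\eta$ is a rational $1$-form defining $\GG$, then its divisor and the rule $L_X\eta=\beta(X)\eta$
give a connection with divisor class $N^*_\GG$. Its value $\dv\in A$ is the divergence of $X$.
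The pairs $((f),df/f)$ have value zero, and modulo their span the connections form a finite dimensional space.

\begin{thm}[\cite{bb,cl,gh}]
\label{resthm}
\begin{itemize}
\item[(i)] If $a,a'$ are the values of connections with divisors $D,D'$, then $\langle a,a'\rangle=D\cdot D'$.
\item[(ii)] For a line bundle $L$ the composite of the coboundary maps
\[
H^0(K_\GG\otimes L|_Z)\to H^1(K_\GG\otimes L\otimes\II_Z)\to H^2(N^*_\GG\otimes L)=H^0(K_\GG\otimes L^{-1})^*
\]
is given, up to a non-zero constant, by the residue pairing.
\end{itemize}
\end{thm}

\begin{lemma}
\label{exist}
\begin{itemize}
\item[(i)] A divisor carries a connection if and only if its class is orthogonal to the image of $H^1(N^*_\GG)$ in $H^1(\Omega^1_S)$.
\item[(ii)] Each $z\in A$ which is orthogonal to $H^0(K_\GG)$ is the value of a connection.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The obstruction is the image of the class under $H^1(\Omega^1_S)\to H^1(K_\GG)$. This map is Serre dual to
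$H^1(N^*_\GG)\to H^1(\Omega^1_S)$.

(ii) By Theorem \ref{resthm} (ii) the coboundary of $z$ in $H^1(K_\GG\otimes\II_Z)$ comes from $H^1(\Omega^1_S)$,
and this space is spanned by divisor classes. So there are a divisor with local equations $f_i$ and local lifts $z_i$ of $z$
such that the sections $z_i+df_i/f_i$ of $K_\GG$ agree on overlaps.
\end{proof}

A singular point is \emph{reduced} if its eigenvalues $\lambda_1,\lambda_2$ are not both zero and their ratio is not a positive rational number.
There are then formal coordinates $u,v$ in which the generator $Y$ satisfies
\begin{equation}
\label{axes}
Y(u)=(\lambda_1+\dots)u,\qquad Y(v)=(\lambda_2+\dots)v,
\end{equation}
and the axes are the only formal invariant curves. We call a reduced point with positive real ratio a \emph{node}.
Nodes are analytically linearizable. By Seidenberg's theorem all singular points become reduced after blowing up,
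and they stay so under further blow-ups, see \cite{br}. The next lemma is a form of the known fact that
reduced singularities are canonical.

\begin{lemma}
\label{pull}
Let $\GG$ have reduced singularities, let $E\supset\CC$ be a field and $\Phi$ a dominant rational map from a smooth surface over $E$ to $S_E$.
Let $B$ be the local ring of a curve on this surface, $q\in S$ its centre, and $Y$ a generator of $\GG$ at $q$.
If a $\CC$-derivation $w$ of $B$ restricts to $gY$ on $\CC(S)$, then $g\in B$.
\end{lemma}

\begin{proof}
This is clear if $Y$ does not vanish at $q$. Otherwise take $u,v$ as in \eqref{axes}. Their images in the completion of $B$
are non-zero, since the Jacobian of $\Phi$ is non-zero. The functions $w(u)/u=g(\lambda_1+\dots)$ and
$w(v)/v=g(\lambda_2+\dots)$ have at most simple poles, and their polar parts are in the ratio $\ord u:\ord v$.
A pole of $g$ would therefore make $\lambda_1/\lambda_2$ a positive rational number.
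\end{proof}

For $E=\CC$ it follows that $(\Phi^*D,\Phi^*\beta)$ is a connection along $\Phi^*\GG$, because regularity can be tested in codimension one.
Where $\Phi$ is a morphism we have $d\Phi(X)=g\cdot Y\circ\Phi$ with $g$ regular, and the value $a$ pulls back to $g\cdot a\circ\Phi$.

\section{The signature and the defect}
Let $\FF$ be a real foliation of degree $n$ on $\PP^2$ with $c$ centers. Then $K_\FF=\OO(n-1)$, $N_\FF=\OO(n+2)$ and
\[
\sum\mu_p=n^2+n+1,\qquad\sum\ind_p=1,\qquad\langle\dv,\dv\rangle=(n+2)^2 .
\]
Here $\ind_p$ is the real Poincar\'e--Hopf index, and we put $\ind_p=0$ at non-real points. By the theorem of Eisenbud, Levine and Khimshiashvili
\cite{el,khi} the residue pairing on the real algebra at a real point $p$ has signature $\ind_p$.
A pair of conjugate points contributes signature zero.

Set $\delta_p:=\mu_p-1$ at a center and $\delta_p:=\mu_p+\ind_p$ at all other singular points.
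We call $\delta:=\sum\delta_p$ the \emph{defect} of $\FF$. Then
\begin{equation}
\label{defect}
2c=n^2+n+2-\delta ,
\end{equation}
and the inequality $c>(n^2+1)/2$ is equivalent to $\delta\leq n$.

\subsection{Curves through the centers}
The following argument with an isotropic subspace is of the kind used in \cite{kh,cgm2}.

\begin{lemma}
\label{sig}
If $\delta\leq n$, then $\dim I_{n-1}\leq\delta/2-1$.
\end{lemma}

\begin{proof}
We work over $\RR$. The pairing on $A$ has $(n^2+n+2)/2$ positive squares. Let $A'$ consist of the $a\in A$ with $a(p)=0$ at all centers.
Its radical $A''$ is the sum of the socles at the degenerate centers. Passing to $A'/A''$ removes a positive line for each non-degenerate center
and a hyperbolic plane for each degenerate one. So $A'/A''$ has $\delta/2$ positive squares.

The divergence vanishes at each center. By Theorem \ref{resthm} (i) the pairing is positive semidefinite on $I_{n-1}\oplus\RR\dv$,
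with null space $I_{n-1}$. It remains to see that this space injects into $A'/A''$. An element of the kernel is some $g\in I_{n-1}$ with
value in $A''$, and this value is orthogonal to $H^0(\OO(n-1))$. There are at most $\delta/2\leq n$ degenerate centers, so they
impose independent conditions on forms of degree $n-1$. Hence the value is zero. Finally $H^0(\II_Z(n-1))=0$ by \eqref{koszul}.
\end{proof}

\subsection{Adapted connections}
By a \emph{saddle} we mean a real singular point of index $-1$ whose linear part is not nilpotent. Its eigenvalues are real with
$\lambda_1\lambda_2\leq 0$, so it is reduced.

\begin{defn}
Let $\Sigma$ be a set of non-degenerate singular points of a real foliation on $\PP^2$. A connection is \emph{adapted} to $\Sigma$ if
its divisor is a line, its value at each saddle lies in the socle, and its value is zero at all other singular points outside $\Sigma$.
\end{defn}

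\begin{prop}
\label{adapted}
Let $\delta\leq n$. Then every real foliation $\FF'$ sufficiently close to $\FF$, including $\FF$ itself, has a connection adapted to the set
of its singular points near the non-degenerate centers of $\FF$.
\end{prop}

\begin{proof}
By Lemma \ref{sig} we have $n\geq\delta\geq 2$. Let $W\subset Z$ be obtained by omitting the non-degenerate centers and
dividing by the socle at each saddle. We claim that $W$ imposes independent conditions on forms of degree $n-1$.

The length of $W$ at $p$ is at most $\delta_p$, unless $p$ is a real point with nilpotent linear part which is a center or has negative index.
Call such points exceptional. Counting half branches of $P=0$ gives $|\ind_p|\leq\ord P$, and likewise for $Q$, so that $\ind_p^2\leq\mu_p$.
Moreover $\mu_p\equiv\ind_p$ modulo $2$. At an exceptional point we have $\mu_p\geq 2$, and these relations give $\mu_p\leq 2\delta_p$,
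with equality only for $\mu_p=4$, $\ind_p=-2$.

In the case of equality the maximal ideal of $A_p$ modulo the socle is negative definite, so the contribution of $p$ to
$\langle\dv,\dv\rangle$ is not positive. The same is true if $\delta_p=0$, for then $p$ is a non-degenerate center or saddle.
Since $\langle\dv,\dv\rangle>0$, there is a singular point of neither kind. Thus $W$ has length at most $2\delta-1\leq 2n-1$.

A finite scheme of length at most $2d+1$ imposes independent conditions on forms of degree $d$, unless it meets a line in length at least $d+2$
\cite[Lemma 34]{bgi}. So suppose that a line $\ell$ meets $W$ in length at least $n+1$. It is real, since otherwise
$\ell$ and $\bar\ell$ would force $W$ to have length at least $2n+1$. It is invariant, since any other line has only $n$ tangencies.
Hence it contains no center. At an exceptional point of $\ell=\{y=0\}$ we have $Q=yQ'$ with $Q'(p)=0$, and
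\[
\mu_p=\dim\OO_p/(P,y)+\dim\OO_p/(P,Q')\geq\dim\OO_p/(P,y)+|\ind_p| .
\]
Therefore $W\cap\ell$ has length at most $\delta_p$ at every point $p$. This contradicts $\delta\leq n$ and proves the claim.

Near each saddle of $\FF$ the indices of $\FF'$ add up to $-1$, so we can choose a saddle of $\FF'$ there. Define $W'$ like $W$, using these saddles and the points
near the non-degenerate centers. As $\FF'$ tends to $\FF$, the scheme $W'$ tends to $W$, because
$A_p$ has only one ideal of dimension one. So $W'$ imposes independent conditions too.
A line carries a connection along $\FF'$ since $H^1(\OO(n-1))=0$. We subtract a form of degree $n-1$ with the same restriction to $W'$.
\end{proof}

\section{Closed forms and pull-backs}
In this section $\FF$ is any real foliation on $\PP^2$, and $\Sigma$ is a set of singular points with eigenvalue ratio $-1$.

\subsection{Closed forms}
\begin{prop}
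\label{closed}
If $\FF$ is defined by a closed rational $1$-form $\eta$, then it has no connection adapted to $\Sigma$.
\end{prop}

\begin{proof}
The polar set of $\eta$ is not empty and its components $D_j$ are invariant. Let $m_j+1$ be the orders of the poles and $r_j$ the residues.
Set $D:=\sum m_jD_j$ if this is not zero, and $D:=\sum|r_j|D_j$ otherwise. Let $a$ be the value of the connection $(D,0)$.

Let $p$ be a saddle or a point of $\Sigma$, and put the generator $X$ in Poincar\'e--Dulac normal form with $\lambda_1\neq 0$.
Then $\lambda_2/\lambda_1\leq 0$ and
\[
\eta=r_1\frac{du}{u}+r_2\frac{dv}{v}+dF,\qquad F\in\CC[[u,v]][1/uv].
\]
The class of $F$ modulo $\CC[[u,v]]$ is annihilated by $X$, hence by its semisimple part. So every polar monomial $u^iv^j$ of $F$
satisfies $i\lambda_1+j\lambda_2=0$. These exponents lie on a ray, and the pole orders $m_1,m_2$ of $F$ therefore satisfy
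$m_1\lambda_1+m_2\lambda_2=0$. If $F$ has no pole, then $\eta(X)=0$ gives $r_1\lambda_1+r_2\lambda_2=0$, and so
$|r_1|\lambda_1+|r_2|\lambda_2=0$. In both cases $a(p)=0$.

For the value $b$ of an adapted connection we would get $\deg D=\langle a,b\rangle=0$, which is absurd.
\end{proof}

\subsection{Pull-backs}
\begin{prop}
\label{pullback}
Let $\Phi\colon\PP^2\dashrightarrow S$ be a dominant real rational map to a smooth real projective surface, and let $\FF=\Phi^*\GG$ for a real
foliation $\GG$ with reduced singularities. Assume that
\begin{itemize}
\item[(a)] $\Phi$ contracts no curve to a node of $\GG$,
\item[(b)] the pull-back of each connection along $\GG$ has value zero at the points of $\Sigma$.
\end{itemize}
Then $\FF$ has no connection adapted to $\Sigma$.
\end{prop}

\begin{proof}
The surface $S$ is unirational, hence rational. Let $\hat\PP\to\PP^2$ be the minimal resolution of the indeterminacy of $\Phi$, and let
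$\tilde\PP\to\PP^2$ consist of those of its blow-ups which lie over saddles. Let $H$ be the class of a line and $C:=\Phi_*H$.
On $\hat\PP$ the class $\Phi^*C-H$ is effective, so that $C^2=\Phi^*C\cdot H>0$. Suppose that there is an adapted connection.

\emph{Step 1: lifting the adapted connection.} Near a regular point, or a point where the value is zero,
$\beta-df/f$ is the restriction of a holomorphic $1$-form. So the connection lifts to all blow-ups over this point, with value zero.
The remaining points are reduced, and over them it lifts by Lemma \ref{pull}.

Consider a reduced real point with real eigenvalues and $\lambda_1\lambda_2\leq 0$. Blowing it up gives two singular points of the same kind. One of them is
non-degenerate, and the other has the same local algebra as the original point. Hence the value $b$ of the lifted connection on $\tilde\PP$
has the following property. Outside $\Sigma$ it is non-zero only at real points over saddles which have real eigenvalues, and there it lies in the socle.
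Note also that all singular points over saddles are reduced with real non-positive eigenvalue ratio.

\emph{Step 2: a connection on $S$.} A class coming from $H^1(N^*_\GG)$ pulls back to a class coming from the conormal bundle of the foliation on $\hat\PP$.
By Step 1 and Lemma \ref{exist} (i) the latter is orthogonal to $H$. By the projection formula and the same lemma, $C$ carries a connection along $\GG$.
We may take its value $a_C$ to be real.

Let $A^-$ be the real span of the socles at those real singular points of $\GG$ where $\lambda_1\lambda_2\leq 0$.
The pairing is negative semidefinite on $A^-$. We claim that some connection along $\GG$ has a value $a$ with
\[
a\perp A^-\qquad\text{and}\qquad\langle a,a_C\rangle\neq 0 .
\]
Otherwise there is $s\in A^-\otimes\CC$ such that $z:=a_C-s$ is orthogonal to the values of all connections. The space of these values is
stable under conjugation, so we can take $s\in A^-$. By Lemma \ref{exist} (ii), $z$ is itself such a value. Hence
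$\langle z,z\rangle=\langle z,a_C\rangle=0$, and $\langle s,s\rangle=\langle a_C,a_C\rangle=C^2>0$. This is impossible.

\emph{Step 3: the points over saddles.} Let $\tilde a$ be the value of the pull-back of this connection to $\tilde\PP$.
Let $p$ be a real singular point over a saddle, with real eigenvalues. We show $\tilde a(p)=0$.

Put $q:=\Phi(p)$ and $d\Phi(X)=g\cdot Y\circ\Phi$ with real generators $X,Y$, so that $\tilde a(p)=g(p)a(q)$.
We may assume $g(p)\neq 0$. Then $q$ is a real singular point. For $u,v$ as in \eqref{axes}, the initial forms of $u\circ\Phi$ and $v\circ\Phi$ are
eigenvectors of the linear part of $X/g$ with eigenvalues $\lambda_1,\lambda_2$. So these numbers are real. If $\lambda_1\lambda_2\leq 0$,
then $a(q)=0$ by Step 2.

Otherwise $q$ is a node, and we take $u,v$ to be analytic linearizing coordinates. By (a) the connected component $\Gamma$ of $\Phi^{-1}(q)\subset\hat\PP$ through $p$
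lies over a single saddle. Near $\Gamma$ the foliation is defined by $\Phi^*(\lambda_2\,du/u-\lambda_1\,dv/v)$. This form has a non-zero real residue along each component of
$\Phi^{-1}\{uv=0\}$, since $\lambda_1/\lambda_2$ is irrational. A neighbourhood of $\Gamma$ maps properly onto a neighbourhood of $q$,
so each axis is dominated by a component meeting $\Gamma$. Hence residues of both signs occur, and two components with residues of opposite signs meet at a point of
$\Gamma$. The eigenvalue ratio at this point is positive, contrary to Step 1.

\emph{Step 4.} By (b) and Steps 1 and 3 we have $\langle\tilde a,b\rangle=0$. But if $D$ is the divisor of the connection found in Step 2, then
$\langle\tilde a,b\rangle=\Phi^*D\cdot H=D\cdot C=\langle a,a_C\rangle\neq 0$.
\end{proof}

\section{Unfoldings of foliations with centers}
In this section $\FF$ is a real foliation of degree $n\geq 2$ with $\dim I_{n-2}\leq 1$. Our aim is

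\begin{prop}
\label{structure}
There are real foliations $\FF'$ arbitrarily close to $\FF$ with the following properties. The singular points of $\FF'$ near the non-degenerate centers of $\FF$
have eigenvalue ratio $-1$. If $\Sigma$ is the set of these points, then $\FF'$ satisfies the hypotheses of Proposition \ref{closed} or of Proposition \ref{pullback}.
\end{prop}

We may assume that $\FF$ is not defined by a closed rational form, since otherwise we take $\FF'=\FF$.

\subsection{Local unfoldings}
For each $p\in\PP^2$ we choose an integrable $1$-form $\Omega_p$ in local coordinates $x,y$ and one more formal variable $s$.
Its restriction to $s=0$ will be $\omega$ up to a unit.

(1) At a regular point or a non-degenerate center we take $\Omega_p=d(f+s)$, where $f$ is a submersive or a Morse first integral, respectively.
The latter exists by the theorem of Poincar\'e and Lyapunov.

(2) By Berthier and Moussu \cite{bm}, an analytic center with non-zero nilpotent linear part is the pull-back of a foliation germ by a fold
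$(x,y)\mapsto(x^2,y)$. Write this germ as $P_1\,du+P_2\,dy$ with coprime coefficients, and let $\Omega_p$ be its pull-back by $u=x^2+s$.
Since no real invariant curve passes through a center, $u$ does not divide $P_2$. So the restriction $2xP_1\,dx+P_2\,dy$ has an isolated zero.

(3) At a center with zero linear part, $\omega=P\,dy-Q\,dx$ has order at least $3$. Indeed, if the order were $2$, then the cubic part of $xQ-yP$ would either
change sign or vanish identically, and both exclude small closed orbits. By a fixed linear rule write
\[
P=a_1x+a_2y,\qquad Q=b_1x+b_2y,\qquad P_x+Q_y=e_1x+e_2y,
\]
lowering orders by at most one. For $h:=a_1b_2-a_2b_1$ we have $h(P_x+Q_y)=g_1P+g_2Q$ with $g_1:=e_1b_2-e_2b_1$ and $g_2:=e_2a_1-e_1a_2$.
The right hand side of
\[
\partial_s\omega=dh-g_1\,dx-g_2\,dy
\]
again has order at least $3$. So this equation has a formal solution $\omega_s$ among such forms, and $\Omega_p:=\omega_s+h_s\,ds$ is integrable.
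The element $h$ generates the socle of $\OO_p/(P,Q)$. (Non-trivial unfoldings of such points are known from Mattei's work \cite{ma}.)

(4) At all other singular points we take $\Omega_p=\omega$.

Let $\JJ\supset\II_Z$ be the ideal sheaf generated near $p$ by the three coefficients of $\Omega_p$ at $s=0$. At each center it is strictly larger than $\II_Z$,
and at each non-degenerate center it is the unit ideal. Set $U_k:=H^0(\JJ(k))$.

\begin{lemma}
\label{generate}
\begin{itemize}
\item[(i)] $H^1(\JJ(k))=0$ for $k\geq n+1$, and $\JJ(n+2)$ is globally generated.
\item[(ii)] If the linear forms $\ell_1,\ell_2$ define a general point $z$, then
\[
U_{n+2}=\ell_1U_{n+1}+\ell_2U_{n+1}+\omega\big(H^0(T_{\PP^2})\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $k\geq n$ the sequence \eqref{koszul} gives $H^1(\II_Z(k))=H^0(\OO(2n-2-k))^*$. By Theorem \ref{resthm} (ii) and local duality,
$H^1(\JJ(k))$ is dual to the space of forms $\rho$ of degree $2n-2-k$ with $\rho\JJ\subset\II_Z$. Such forms vanish at all centers.
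Now $\dim I_{n-2}\leq 1$ implies $I_{n-3}=0$, and the vanishing follows. Global generation follows by Castelnuovo--Mumford regularity.

(ii) We have just seen that $m:=h^1(\JJ(n))\leq 1$. The exact sequence
\[
0\to\JJ(n)\to\JJ(n+1)^2\to\II_z\JJ(n+2)\to 0
\]
shows that $\ell_1U_{n+1}+\ell_2U_{n+1}$ has codimension $1+m$ in $U_{n+2}$. For $m=0$ the claim is clear. For $m=1$ take $\rho\neq 0$ of degree $n-2$
with $\rho\JJ\subset\II_Z$, and suppose that $\omega(\zeta)=\ell_1k_1+\ell_2k_2$ with $k_j\in U_{n+1}$. The sequence
\[
0\to\OO(1-n)\to T_{\PP^2}\xrightarrow{\ \omega\ }\II_Z(n+2)\to 0
\]
gives $\rho k_j=\omega(\xi_j)$ with $\xi_j\in H^0(T_{\PP^2}(n-3))$. It also shows that $\omega$ is injective on $H^0(T_{\PP^2}(n-2))$.
Hence $\rho\zeta=\ell_1\xi_1+\ell_2\xi_2$, and $\zeta(z)=0$. So the elements $\omega(\zeta)$ span the two-dimensional quotient.
\end{proof}

\subsection{The global unfolding}
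Let $R:=\CC[[t_1,\dots,t_r]]$ with $r:=\dim U_{n+2}$. Unfoldings of foliations on compact surfaces were studied by G\'omez-Mont \cite{gm}. We need the following version.

\begin{lemma}
\label{unfold}
There are an integrable form
\[
\Omega=\omega_t+\sum h_i\,dt_i,\qquad\omega_t\in V\otimes R,\quad\omega_0=\omega,
\]
and a flat deformation $\JJ_R$ of $\JJ$ containing the coefficients of $\Omega$, both real, such that $h_1,\dots,h_r$ is an $R$-basis of $H^0(\JJ_R(n+2))$.
Each non-degenerate center $p$ deforms to a zero $p(t)$ of $\omega_t$ with eigenvalue ratio $-1$.
\end{lemma}

\begin{proof}
Let $B$ be a local Artin $\CC$-algebra. On an open set disjoint from $Z$, call a \emph{$B$-structure} a rule that assigns to each local
submersive first integral $f$ a deformation $f_B\in\OO\otimes B$, compatibly with restriction and so that $(g\circ f)_B=g\circ f_B$ for local biholomorphisms $g$ of $\CC$.
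Two lifts of a $B$-structure to a small extension with kernel $J$ differ by a section of $N_\FF\otimes J$.

Cover $\PP^2$ by finitely many domains of forms $\Omega_p$, so that overlaps do not meet $Z$. A deformation $\varphi_p$ over $B$ of the map $(x,y)\mapsto(x,y,0)$
defines a $B$-structure away from $Z$: extend $f$ to a first integral of $\Omega_p$ and compose with $\varphi_p$. The map $\varphi_p$ lifts to any small extension.
By changing the lift we can change the structure by an arbitrary section of $\JJ(n+2)\otimes J$.

To first order in $t$ we choose the $\varphi_p$ so that they induce the structure given by a real basis of $U_{n+2}$.
If their structures agree on overlaps to some order, then arbitrary lifts to the next order differ by a cocycle with values in $\JJ(n+2)\otimes J$.
By Lemma \ref{generate} (i) the lifts can be corrected so that they agree. Taking real parts of the corrections keeps everything invariant under conjugation.
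In the limit the forms $\varphi_p^*\Omega_p$ agree up to units. Since $H^1(\OO)=0$, they glue to a form $\Omega$ with values in $\OO(n+2)$.

Let $\JJ_R$ be generated by the pull-backs of the coefficients of the $\Omega_p$. Locally it is the unit ideal, or has two generators, or is generated by the maximal minors of a
$3\times 2$ matrix. In case (3) this matrix has the rows $(a_1,a_2)$, $(b_1,b_2)$, $(-y,x)$. Hence $\OO/\JJ_R$ is Cohen--Macaulay of dimension $r$ and finite over $R$, so it is free.
By Lemma \ref{generate} (i), $H^0(\JJ_R(k))$ is free with reduction $U_k$ for $k\geq n+1$. The $h_i$ reduce to a basis of $U_{n+2}$.
The last assertion holds because $\omega_t$ has a Morse first integral near $p$.
\end{proof}

\subsection{Algebraic first integrals}
Let $E$ be the fraction field of $R$ and $M\subset\PP(V)$ the variety with generic point $\omega_t$. Consider the equation
\begin{equation}
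\label{unf}
h\,d\omega=\omega\wedge(\alpha-dh),\qquad\alpha\in V/\CC\omega,\quad h\in H^0(\OO(n+2)),
\end{equation}
where $\omega$ now denotes a variable point of $M$. If $\xi$ is a local vector field with $\omega(\xi)+h=0$, then \eqref{unf} says that $L_\xi\omega+\alpha$ is a multiple of $\omega$.
Clearly $h$ determines $\alpha$. If $\alpha=0$ and $h\neq 0$, then $\omega/h$ is closed. This does not happen for $\FF$, so it does not happen at a general point of $M$.
There $\alpha$ determines $h$.

By integrability of $\Omega$ the pairs $(\partial\omega_t/\partial t_i,h_i)$ satisfy \eqref{unf}. By linearity each $h\in H^0(\JJ_R(n+2))$
belongs to a solution $\alpha(h)$ tangent to $M$ at $\omega_t$. For $\zeta\in H^0(T_{\PP^2})$ we have $\alpha(\omega_t(\zeta))=L_\zeta\omega_t$.
In particular $M$ is invariant under $\mathrm{PGL}_3$.

Choose general real affine coordinates $x,y$. For a point $z=(x,y)$ let $\ell_1,\ell_2$ be the equations of the vertical and the horizontal line through $z$.
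At a general point $(z,\omega)$ of $\PP^2\times M$ define subspaces of the tangent space by
\begin{align*}
\DD&:=\{(\xi,\alpha):\ \text{\eqref{unf} holds for some $h$ with }\omega(\xi)+h(z)=0\},\\
\DD_j&:=\{(0,\alpha):\ \text{\eqref{unf} holds for some $h$ divisible by }\ell_j\},\qquad j=1,2,\\
\DD_0&:=\{(-\zeta(z),L_\zeta\omega):\ \zeta\in H^0(T_{\PP^2})\}.
\end{align*}
All $\DD_j$ are contained in $\DD$, and $\DD$ meets $T_{\PP^2}$ in the kernel of $\omega$. Let $X$ be a rational generator of this kernel.

\begin{lemma}
\label{algebraic}
$\DD$ is a foliation, and $\DD_0,\DD_1,\DD_2$ are foliations with algebraic leaves.
\end{lemma}

\begin{proof}
$\DD$ is spanned by $X$ and the fields $\alpha+\xi$, where $\alpha$ is a local vector field on $M$ satisfying \eqref{unf} and $\omega(\xi)+h=0$.
These fields preserve the line field of $X$, and modulo $X$ they are defined on the whole regular part of each fibre $\PP^2$.
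A bracket $\alpha'+\xi'$ of two of them has the same properties. By Hartogs' theorem $h':=-\omega(\xi')$ is a form of degree $n+2$, and $(\alpha',h')$ satisfies \eqref{unf}.
So $\DD$ is involutive. The leaves of $\DD_0$ are orbits of $\mathrm{PGL}_3$.

Let $\ell$ be the line $\ell_j=0$. It avoids the singular points and has $n$ simple tangencies with $\omega$. At a tangency a local first integral $f$ restricts to a Morse function on $\ell$,
and so defines a germ of involution of $\ell$. The position of the tangency and the Taylor coefficients of the involution are algebraic functions of $(z,\omega)$.
We claim that $\DD_j$ is the common kernel of $dx$, $dy$ and the differentials of all these functions. This implies that its leaves are algebraic.

Near a point of $\ell$ write $\omega=u\,df$, and let $f+\epsilon g$ be a first integral of $\omega+\epsilon\alpha$ modulo $\epsilon^2$.
The local solutions of \eqref{unf} are $h=u(g+k\circ f)$, with $k$ a function of one variable. At a point of transversality exactly one of them vanishes on $\ell$.
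At a tangency choose a coordinate $v$ on $\ell$ with $f|_\ell=v^2$. The involution of $v^2+\epsilon g$ is
\[
v\mapsto -v+\epsilon\,\frac{g(-v)-g(v)}{2v}.
\]
It is independent of $\epsilon$ if and only if $g|_\ell$ is even, that is, if and only if some local solution vanishes on $\ell$. This solution is again unique.
So $\alpha$ preserves all tangencies and involutions exactly if \eqref{unf} has a solution on a neighbourhood of $\ell$ which vanishes on $\ell$.
Sections of $\OO(n+2)$ near a line extend to $\PP^2$, and the claim follows.
\end{proof}

\begin{lemma}
\label{quotient}
One of the following holds.
\begin{itemize}
\item[(i)] A general member of $M$ has a rational first integral.
\item[(ii)] There are a real surface $S$ with a real foliation $\GG$ and a real rational map $\Phi\colon\PP^2\times M\dashrightarrow S$
whose restriction to the generic fibre is dominant and pulls $\GG$ back to $\omega_t$. Every combination of $\partial_x,\partial_y,\partial_{t_i}$ over $E(x,y)$ which is annihilated by $\Omega$
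restricts on $\CC(S)$ to a multiple of a rational generator of $\GG$.
\end{itemize}
\end{lemma}

\begin{proof}
A foliation on an algebraic variety has a largest subfoliation with algebraic leaves, see \cite[\S 2]{lpt1}. Let $K'$ be the field of rational first integrals of this subfoliation of $\DD$.
Then $K'\neq\CC$, and by Lemma \ref{algebraic} it is annihilated by $\DD_0,\DD_1,\DD_2$.

The equality in Lemma \ref{generate} (ii) persists for generic $t$, because the modules $H^0(\JJ_R(k))$ are free with reduction $U_k$. So over $E(x,y)$ we can write
\[
h_i=\ell_1k_{i1}+\ell_2k_{i2}+\omega_t(\zeta_i),
\]
and we can do so with real data. Consider the derivations $w_i:=\partial_{t_i}-\zeta_i(z)$ of $E(x,y)$. They are annihilated by $\Omega$. As a tangent vector at the generic point of $\PP^2\times M$,
\[
w_i=\big(0,\alpha(\ell_1k_{i1})\big)+\big(0,\alpha(\ell_2k_{i2})\big)+\big(-\zeta_i(z),L_{\zeta_i}\omega_t\big)
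\]
lies in $\DD_1+\DD_2+\DD_0$. Hence the field
\[
K:=\{u\in\CC(\PP^2\times M):\ w_i(u)=0\text{ for all }i\}
\]
contains $K'$. It is stable under conjugation. Applying the $w_i$ to a shortest linear relation shows that $K$ and $E$ are linearly disjoint over $\CC$.
So $K$ has transcendence degree one or two, and a transcendence basis stays algebraically independent over $E$.

If the degree is one, then the foliation defined by $K'$ has codimension one and equals $\DD$. Then $X$ annihilates $K'$. Whenever $X$ annihilates a non-constant element of $K$ we have (i).
In the remaining case the degree is two. Integrability of $\Omega$ makes $[w_i,X]$ a multiple of $X$, so that $X(u)/X(v)\in K$ for non-constant $u,v\in K$.
Thus $X/X(v)$ defines a foliation $\GG$ on a real model $S$ of $K$. The kernel of $\Omega$ is spanned by $X$ and the $w_i$, and we have (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
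Assume first that we are in case (ii) of Lemma \ref{quotient}. Choose $S$ smooth and projective, with $\GG$ reduced. We verify conditions (a) and (b) of Proposition \ref{pullback} for the generic fibre $\PP^2_E$.

Only finitely many curves of $\PP^2_E$ are contracted. Suppose that one is contracted to a node with linearizing coordinates $u,v$. The blow-up of this node contains exactly one node,
with linearizing coordinates $(u,v/u)$ or $(u/v,v)$. If the curve is contracted to the new node, then the positive integer $\ord u+\ord v$ has dropped.
So (a) holds after blowing up all nodes finitely many times.

Let $p$ be a non-degenerate center and $B$ the local ring of $\PP^2_E$ at $p(t)$. Let $(D,\beta)$ be a connection along $\GG$, and $f$ a local equation of $\Phi^*D$ at $p(t)$.
For a $B$-combination $w$ of $\partial_x,\partial_y,\partial_{t_i}$ with $\Omega(w)=0$ the expression
\[
a(w):=\beta(w|_{\CC(S)})-w(f)/f
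\]
is defined and $B$-linear in $w$. By Lemma \ref{pull} it is regular in codimension one, so $a(w)\in B$. By Lemma \ref{generate} (i) some $h_i$ is a unit of $B$. If $\omega_t=P\,dy-Q\,dx$, then
\[
P\partial_x+Q\partial_y=P\Big(\partial_x+\frac{Q}{h_i}\partial_{t_i}\Big)+Q\Big(\partial_y-\frac{P}{h_i}\partial_{t_i}\Big),
\]
and both brackets are annihilated by $\Omega$. Hence $a(P\partial_x+Q\partial_y)\in(P,Q)$. This is (b).

It remains to specialize, in either case of Lemma \ref{quotient}. Let $R'\subset\RR[[t]]$ be the $\RR$-algebra generated by the coefficients of $\omega_t$ and the coordinates of the points $p(t)$.
The properties found for the generic fibre involve finitely many algebraic data, since (b) has to be checked for finitely many connections only. So they hold for all specializations $R'\to\RR$
that do not annihilate a certain non-zero element. Order the fraction field of $\RR[[t]]$ so that the $t_i$ are infinitesimal. The Artin--Lang theorem \cite[Ch.~4]{bcr} then
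provides such specializations arbitrarily close to $t=0$.
\end{proof}

\section{The number of centers}
\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\delta\leq n$. Then $n\geq 2$ by Lemma \ref{sig}. Take $\FF'$ and $\Sigma$ as in Proposition \ref{structure}, with $\FF'$ close enough to $\FF$.
By Proposition \ref{adapted} there is a connection adapted to $\Sigma$. This contradicts Proposition \ref{closed} or Proposition \ref{pullback}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $c>(n^2+1)/2$. By Theorem \ref{main2} there are two independent forms in $I_{n-2}$. Up to a factor they satisfy at most one relation with linear coefficients,
so that $\dim I_{n-1}\geq 5$. Lemma \ref{sig} gives $\delta\geq 12$, and \eqref{defect} gives $c\leq n(n+1)/2-5$.

The bound obtained increases with $n$, so it applies to polynomial vector fields of degree $n$. For $n\leq 11$ it equals $(n^2+1)/2$, and Theorem \ref{cgm} gives the opposite inequality for $C_n$.
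\end{proof}

\subsection{Examples and remarks}
The lower bound in Theorem \ref{cgm} is attained by $F(y)\partial_x-F(x)\partial_y$ with $F(u)=(u-1)\cdots(u-n)$, see \cite{ga}. We therefore have
\[
\begin{array}{c|cccccccc}
n&4&5&6&7&8&9&10&11\\\hline
C_n&8&13&18&25&32&41&50&61
\end{array}
\]
and $72\leq C_{12}\leq 73$.

The hypothesis on $I_{n-2}$ enters through Lemma \ref{generate}. Without it we have no reason to expect the quotient in Lemma \ref{quotient} to be a surface.
A conjecture attributed to Cerveau and Lins Neto, see \cite{cllpt}, predicts that a codimension one foliation on a projective manifold is transversely projective or pulled back from a surface.
It seems relevant for $n\geq 12$, but we do not claim that it implies the general bound.

\subsection{Relations to results of Dulac and of Loray, Pereira and Touzet}
A foliation of degree two with a Morse center is defined by a closed rational form. This is Dulac's theorem \cite{du}, in the form given in \cite{cln}.
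The alternative in Proposition \ref{structure} is of the kind proposed by \.Zo\l\k{a}dek \cite{zo} for cubic centers.

The use of tangency points with a rational curve as algebraic invariants of a foliation is taken from the work of Loray, Pereira and Touzet \cite{lpt2}.
They deform a rational curve along the leaves of a foliation on a fixed projective manifold. In Lemma \ref{algebraic} the line is fixed and the foliation varies
in a family which at first is only formal. For this reason we use the full involutions at the tangencies.

\end{document}
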